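# Beliaev Damping of Spin-Orbit-Coupled Bosons in the Plane-Wave Phase and at the Quantum Critical Point

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Beliaev rate of a Raman spin-orbit-coupled condensate is known in the zero-momentum phase, where the coefficient of its $q^5$ law diverges at the phase boundary. We derive the long-wavelength rate in closed form for every stable uniform state, including the plane-wave phase and arbitrary detuning, together with the condition for decay to occur. In a wide part of the plane-wave phase, phonons decay when they move one way and are stable when they move the other way. The known formula must be replaced by zero in part of its own phase. At the phase boundary the rate stays finite. It scales as $q^4$ at oblique angles, and near the soft axis it obeys an elementary crossover formula that connects the two phases.

---

A phonon in a Bose superfluid can split in two even at zero temperature [1–3]. This Beliaev process is sensitive to the shape of the spectrum. It is closed when the dispersion bends downward [4,5], as in quasi-two-dimensional dipolar gases [6]. Its power law can also change at a phase transition, as in Rabi-coupled mixtures [7].

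Raman-induced spin-orbit coupling (SOC) [8] produces zero-momentum, plane-wave and stripe phases [9], with anisotropic sound that softens at the boundary between the first two [10,11]. Wu and Liang [12] obtained the Beliaev rate in the zero-momentum phase, found that it diverges at this boundary, and left the other phases open. Liang and Törmä [13] confirmed the formula and added Landau damping. They too treated only the zero-momentum phase, in a momentum range that shrinks to zero at the boundary. We know of no result for a polarized state or for the boundary itself.

In this Letter we solve both problems. Equation (15) gives the rate in any stable uniform state, and Eqs. (20) and (23) give it in the critical region. As in Refs. [12,13], we work in three dimensions and to leading order in the gas parameter. We set $\hbar=m=1$.

***Beliaev damping.—*** The amplitude damping rate of a quasiparticle of momentum $\mathbf q$ is [2]

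$$\gamma_B=\frac{\pi}{2}\int\frac{d^3p}{(2\pi)^3}\,|B|^2\,\delta(\omega_{\mathbf q}-\omega_{\mathbf p}-\omega_{\mathbf q-\mathbf p}),\tag{1}$$

where $B$ is the three-quasiparticle matrix element in unit volume. Without SOC, a condensate of density $n_0$ has $\gamma_B=\gamma_0\equiv3q^5/(640\pi n_0)$. In the notation defined below, the result of Refs. [12,13] is

$$\gamma_B=\gamma_0\left[1-\frac{2\Omega k_0^2\cos^2\theta}{(\Omega+4G_2)^2}\right]^2\sqrt{1+\frac{2k_0^2\sin^2\theta}{\Omega-\Omega_c}},\tag{2}$$

with $\theta$ the angle between $\mathbf q$ and the SOC axis $x$.

***Model Hamiltonian.—*** The single-particle Hamiltonian, including a detuning $\delta_R$, is

$$H_0=\tfrac12\left[(p_x-k_0\sigma_z)^2+p_\perp^2\right]+\tfrac{\Omega}{2}\sigma_x+\tfrac{\delta_R}{2}\sigma_z .$$

The interaction energy density is $(G_1n^2+G_2S_z^2)/n_0$. Here $n$ and $S_z$ are the total and spin densities, and $G_{1,2}=(g\pm g_{12})n_0/4$ in terms of the intra- and interspecies couplings.

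A uniform equilibrium state has polarization $s$, momentum $k_0s$ and spinor $(\sqrt{1+s},-\sqrt{1-s})/\sqrt2$, where

$$\delta_R=s(\Omega_c-\Delta),\qquad \Omega_c=2k_0^2-4G_2,\qquad \Delta=\Omega/t,\qquad t=\sqrt{1-s^2}.\tag{3}$$

At $\delta_R=0$, the zero-momentum phase has $s=0$ and the plane-wave phase has $t=\Omega/\Omega_c$ [9].

Write $n=n_0(1+\rho)$ and $S_z=n_0S$, with $S=s(1+\rho)+t\sigma$. Shift the phases of the two components by $\phi+(1-s)\beta/t$ and $\phi-(1+s)\beta/t$. The Lagrangian density is then $-n_0(\rho\dot\phi+\sigma\dot\beta+\mathcal H)$. With $\mathbf b=\nabla\beta-k_0t\hat{\mathbf x}$,

$$\begin{aligned}\mathcal H={}&\tfrac12(1+\rho)(\nabla\phi)^2+\sigma\,\mathbf b\cdot\nabla\phi+\tfrac12\left(1+\rho-\tfrac{2s\sigma}{t}\right)\mathbf b^2-\tfrac{\Omega}{2}\sqrt{(1+\rho)^2-S^2}\,\cos\tfrac{2\beta}{t}\\&+G_1(1+\rho)^2+G_2S^2+\tfrac{\delta_R}{2}S-\mu(1+\rho)+\mathcal H_{\rm qp},\end{aligned}\tag{4}$$

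where $\mathcal H_{\rm qp}=\sum_j(\nabla n_j)^2/(8n_jn_0)$ is the quantum pressure of the two components. The linear terms vanish by Eq. (3) and the choice of $\mu$, up to a total derivative. The next two orders are

$$\begin{aligned}\mathcal H_2={}&\tfrac12(\nabla\phi)^2-k_0t\,\sigma\partial_x\phi+\tfrac\Delta4\sigma^2+G_1\rho^2+G_2(s\rho+t\sigma)^2\\&+\tfrac18\left[(\nabla\rho)^2+(\nabla\sigma)^2\right]+\Delta\beta^2+\tfrac12(\nabla\beta)^2+k_0(2s\sigma-t\rho)\partial_x\beta,\end{aligned}\tag{5}$$

$$\mathcal H_3=\tfrac12\rho(\nabla\phi)^2-\tfrac\Delta4\sigma^2\left(\rho-\tfrac{s}{t}\sigma\right)+\mathcal H_3'.\tag{6}$$

The remainder $\mathcal H_3'$ consists of $\sigma\nabla\phi\cdot\nabla\beta$, terms quadratic in $\beta$, and the cubic part of $\mathcal H_{\rm qp}$.

Four combinations of parameters will recur:

$$D=\Delta+4G_2t^2,\quad f=1-\frac{2k_0^2t^2}{D},\quad v=\frac{4G_2k_0st^2}{D},\quad c_\perp^2=2G_1+\frac{2G_2s^2\Delta}{D}.\tag{7}$$

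We call a state *stable* if $D$, $f$ and $c_\perp^2$ are positive and the only zero of its otherwise positive Bogoliubov spectrum is the phonon at $\mathbf q=0$. This is the situation inside the zero-momentum and plane-wave phases [10]. Their common boundary is $s=f=0$.

***Beliaev damping in the uniform phases.—*** We begin with energy conservation. For $D,c_\perp^2>0$, the terms of Eq. (5) that contain only $\rho,\sigma,\beta$ and no gradients form a positive definite quadratic form. These three fields can therefore be eliminated in a convergent expansion in frequency and momentum, which remains regular at $f=0$.

For a plane wave $(\omega,\mathbf q)$, define $\tilde\omega=\omega-vq_x$. To leading order, $\rho=i\bar\rho\phi$, $\sigma=i\bar\sigma\phi$ and $\beta=J\phi/(2\Delta)$, with

$$\bar\rho=\frac{\tilde\omega}{c_\perp^2},\qquad\bar\sigma=\frac{2t}{D}(k_0q_x-2G_2s\bar\rho),\qquad J=(\omega-2k_0sq_x)\bar\sigma+k_0tq_x\bar\rho.\tag{8}$$

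The quadratic Lagrangian becomes $\frac12n_0\mathcal K|\phi|^2$, where

$$\mathcal K=\frac{\tilde\omega^2}{c_\perp^2}-q_\perp^2-fq_x^2-\frac{q^2}{4}(\bar\rho^2+\bar\sigma^2)+\frac{J^2}{2\Delta}+\text{(sixth order)}.\tag{9}$$

Put $\nu=\cos\theta$ and $R=\sqrt{\sin^2\theta+f\nu^2}$. The sound speed and the ratio $\eta=\bar\sigma/\bar\rho$ are

$$c=v\nu+c_\perp R,\qquad \eta=\frac{2t}{D}\left(\frac{k_0c_\perp\nu}{R}-2G_2s\right).\tag{10}$$

Solving $\mathcal K=0$ to the next order gives

$$\tilde\omega=c_\perp Rq+\frac{R\,\mathcal C}{8c_\perp}q^3+O(q^5),\qquad \mathcal C=1+\eta^2-\frac2\Delta\left[(c-2k_0s\nu)\eta+k_0t\nu\right]^2.\tag{11}$$

The case $s=0$ of this expansion appears in Ref. [13].

Because momentum is conserved, a decay conserves $\tilde\omega$ as well as $\omega$. In a stable state, all products of a low-energy phonon are phonons of momentum $O(q)$. The sign of $\mathcal C$ then decides the outcome.

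*For $\mathcal C<0$ and small $q$, no decay into any number of quasiparticles is possible.* The surface $\Sigma$ defined by $\tilde\omega(\mathbf p)=\tilde\omega(\mathbf q)$ is a smooth deformation of an ellipsoid, of relative size $O(q^2)$, so it is convex. Let $\ell(\mathbf p)$ be the linear function that equals $\tilde\omega(\mathbf q)$ on the tangent plane at $\mathbf q$. Then $\ell\le\tilde\omega$ on $\Sigma$, and every product lies strictly inside $\Sigma$.

Choose a fixed narrow cone around $\mathbf q$ in which $\mathcal C<0$. In this cone $\tilde\omega/p$ grows as $p$ decreases along a ray, so $\tilde\omega>\ell$ inside $\Sigma$. Outside the cone, the linear dispersion exceeds $\ell$ by a fixed multiple of $p$, while the corrections are $O(q^2p)$. Summing over the products gives $\sum_i\tilde\omega(\mathbf p_i)>\ell(\mathbf q)=\tilde\omega(\mathbf q)$, which violates energy conservation.

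*For $\mathcal C>0$ the decay is allowed and nearly collinear.* Rescale momenta as $\mathbf P=c_\perp(\sqrt f\,p_x,\mathbf p_\perp)$. Let $P_1,P_2$ be the rescaled lengths for the products and $P_0=c_\perp Rq$ that for the parent. Energy conservation forces $P_1+P_2-P_0=O(q^3)$. Write

$$P_1\simeq\xi P_0,\qquad X=\xi(1-\xi),\qquad \zeta=2\xi-1.$$

Equation (11) then gives $P_1+P_2-P_0\simeq3XR\,\mathcal Cq^3/(8c_\perp)$. This is compatible with the triangle inequality for every $0<\xi<1$. Since $d^3P=2\pi P_1P_2\,dP_1dP_2/P_0$ after the azimuthal integration,

$$\int d^3p\;\delta(\omega_{\mathbf q}-\omega_{\mathbf p}-\omega_{\mathbf q-\mathbf p})\ \longrightarrow\ \frac{2\pi R^2q^2}{c_\perp\sqrt f}\int_0^1X\,d\xi .\tag{12}$$

We turn to the matrix element. The pairs $(\rho,\phi)$ and $(\sigma,\beta)$ are canonical, so $B$ is obtained by evaluating $n_0\mathcal H_3$ on the normal modes, as in quantum hydrodynamics [4]. On the energy shell the result does not depend on the choice of field variables.

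One quantum has phase amplitude $(n_0\partial_\omega\mathcal K)^{-1/2}\simeq c_\perp/\sqrt{2n_0\tilde\omega}$. Label the parent by 0 and the products by 1 and 2. Equations (6) and (8) give

$$|B|^2=\frac{c_\perp^6W^2}{8n_0\tilde\omega_0\tilde\omega_1\tilde\omega_2},\qquad W=\sum_{\rm cyclic}\bar\rho_i\left(\mathbf p_j\cdot\mathbf p_k-\frac\Delta2\bar\sigma_j\bar\sigma_k\right)+\frac{3\Delta s}{2t}\bar\sigma_0\bar\sigma_1\bar\sigma_2 .\tag{13}$$

Since $J$ is of second order in momentum, $\mathcal H_3'$ changes $W$ only at fifth order, as do the corrections to Eq. (8). For collinear momenta,

$$W=3X\bar\rho_0q^2\mathcal A,\qquad |B|^2=\frac{9c_\perp q^3X\mathcal A^2}{8n_0R},\qquad \mathcal A=1-\frac{\Delta R^2\eta^2}{2c_\perp^2}\left(1-\frac{s\eta}{t}\right).\tag{14}$$

Inserting Eqs. (12) and (14) into Eq. (1), and using $\int_0^1X^2d\xi=1/30$, we obtain

$$\boxed{\ \gamma_B=\begin{cases}\gamma_0\,\dfrac{R}{\sqrt f}\left[1-\dfrac{\Delta R^2\eta^2}{2c_\perp^2}\left(1-\dfrac{s\eta}{t}\right)\right]^2+o(q^5),&\mathcal C>0,\\[2ex]0,&\mathcal C<0.\end{cases}}\tag{15}$$

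This holds at small $q$ for every stable uniform state, with no expansion in $G_1/k_0^2$, $G_2/k_0^2$ or $\delta_R$. Two consequences stand out.

(i) *Damping in the plane-wave phase can be one-way.* Define $c_0=\sqrt{2G_1}$ and $\alpha=c_0/k_0$. Take $G_2=\delta_R=0$ and $s>0$, so that $\Delta=D=2k_0^2$, $f=s^2$ and $\eta=\alpha t\nu/R$. Wherever decay is allowed,

$$\gamma_B=\gamma_0\frac Rs\left(R^2+\frac{\alpha st^2\nu^3}{R}\right)^2,\qquad R^2=1-t^2\nu^2.$$

Along $\pm x$ the two sound speeds are equal, but the rates and curvatures differ:

$$\gamma_\pm=\gamma_0\,(s^2\pm\alpha t^2)^2,\qquad \frac{\mathcal C_\pm}{t^2}=\frac1{t^2}+\frac{\alpha^2}{s^2}-(1\mp\alpha)^4 .\tag{16}$$

The minimum of $1/t^2+\alpha^2/s^2$ over $s$ is $(1+\alpha)^2$. Hence $\mathcal C_+>0$ throughout the phase when $\alpha<3$, whereas $\mathcal C_-<0$ in a nonempty interval of $\Omega$ for every $\alpha>0$. In that interval, phonons moving along the condensate momentum decay and those moving against it are stable.

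For $\alpha=1/2$, typical of $^{87}$Rb experiments [13], the condition $\mathcal C_-<0$ reads $81s^4-69s^2+4<0$. This is the range $0.46<\Omega/\Omega_c<0.97$.

(ii) *Equation (2) needs an additional condition.* At $s=0$ we have $\Delta=\Omega$ and $R\eta=2k_0c_\perp\nu/D$, and the first line of Eq. (15) reduces exactly to Eq. (2). However, $\mathcal C$ can be negative in this phase too. For $G_2=0$,

$$\mathcal C=1+\frac{\Lambda z}{1-z}-(1+\Lambda)^2z,\qquad z=\frac{2k_0^2\nu^2}{\Omega},\quad\Lambda=\frac{4G_1}{\Omega}.$$

This equals $1-\Lambda$ at $z=1/(1+\Lambda)$, so stable phonons can appear once $4G_1>\Omega$. For example, at $\Omega=4k_0^2$ and $G_1=2k_0^2$, the rate vanishes for all $\cos^2\theta>2(4-\sqrt7)/9\approx0.30$, although Eq. (2) is positive there.

***Beliaev damping at the phase boundary.—*** The factor $f^{-1/2}$ in Eq. (15) is the divergence found in Ref. [12]. It arises from taking $q\to0$ before $f\to0$. We now take the two limits together:

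$$q_x\sim\lambda,\qquad s=O(\lambda),\qquad 0\le f=O(\lambda^2),\qquad\lambda\to0 .$$

We assume that the transition is continuous, with no other zero in the critical spectrum, so that all products again have small momenta. At $\delta_R=0$, with $\varepsilon=2G_2/k_0^2$, one has $f\simeq(\Omega-\Omega_c)/(2k_0^2)$ on the zero-momentum side and $f\simeq(1-\varepsilon)s^2$ on the plane-wave side.

In this limit $c_\perp\to c_0$, $\Delta\to2k_0^2(1-\varepsilon)$ and $\bar\sigma\to q_x/k_0$. Equation (9) gives

$$\tilde\omega^2=c_\perp^2q_\perp^2+c_0^2fq_x^2+\tfrac14\left(\alpha^2q_x^4+b\,q_x^2q_\perp^2+q_\perp^4\right)+O(\lambda^5),\qquad b=-\frac{(1+\alpha^2)(\alpha^2+\varepsilon)}{1-\varepsilon}.\tag{17}$$

With $E_i=\tilde\omega_i/c_0$, Eq. (13) becomes

$$c_0W\simeq\sum_{\rm cyclic}E_i\left(\mathbf p_{j\perp}\cdot\mathbf p_{k\perp}+\varepsilon p_{jx}p_{kx}\right)+3(1-\varepsilon)\alpha s\,p_{0x}p_{1x}p_{2x}.\tag{18}$$

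Two angular windows must be distinguished.

*Near the soft axis, $q_\perp=O(\lambda^2)$.* Here the transverse products in Eq. (18) are negligible, and $W$ is of order $\lambda^4$ with error $O(\lambda^5)$. The dispersion is

$$E^2=p_\perp^2+M(p_x)^2,\qquad M(p)^2=fp^2+\frac{p^4}{4k_0^2}.$$

At fixed $x$ momenta, the problem is therefore a relativistic two-body decay in the transverse plane, with masses $M(p_x)$. Since $M(p)/|p|$ increases with $|p|$, the decay is allowed exactly when $p_{1x}=\xi q_x$ with $0<\xi<1$.

From now on $E$ and $M$ refer to the parent, and we define

$$\tau=\frac{q_x^2}{q_x^2+4k_0^2f}\in(0,1].$$

The first product has squared mass $M^2[(1-\tau)\xi^2+\tau\xi^4]$, and the second follows from $\xi\to1-\xi$. In the parent's rest frame, their energy and momentum are

$$E_1^*=M(\xi-\tau X\zeta),\qquad p^*=MX\sqrt{\tau(3+\tau\zeta^2)}.$$

Boosting back gives $E_1=(EE_1^*+q_\perp p^*\cos\varphi)/M$ and $E_2=E-E_1$, where $\varphi$ is the emission angle in the rest frame. Equation (18) becomes

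$$c_0W=q_x^2X\left[\varepsilon E(3+\tau\zeta^2)+3(1-\varepsilon)\alpha sq_x-\varepsilon q_\perp\zeta\sqrt{\tau(3+\tau\zeta^2)}\cos\varphi\right].\tag{19}$$

The invariant phase space is $d^2p_\perp\,\delta(E-E_1-E_2)/(E_1E_2)=d\varphi/M$. Hence

$$\gamma_B=\frac{|q_x|}{64\pi n_0EM}\int_0^1d\xi\int_0^{2\pi}\frac{d\varphi}{2\pi}\,(c_0W)^2 .$$

With the normalized weight $30X^2d\xi$, the moments are $\langle\zeta^2\rangle=1/7$ and $\langle\zeta^4\rangle=1/21$. Up to terms $o(\lambda^5)$, this gives

$$\boxed{\ \gamma_B=\frac{3|q_x|^5}{640\pi n_0EM}\left\{\left[\varepsilon E\left(1+\frac{\tau}{21}\right)+(1-\varepsilon)\alpha sq_x\right]^2+\frac{4\varepsilon^2\tau^2E^2}{1323}+\frac{\varepsilon^2\tau(9+\tau)q_\perp^2}{378}\right\}.}\tag{20}$$

For $\tau\to0$ this reproduces Eq. (15) on both sides of the transition. At the critical point, where $\tau=1$ and $s=0$, it gives

$$\gamma_B=\frac{3\varepsilon^2|q_x|^5}{640\pi n_0}\,\frac{208E^2+5q_\perp^2}{189EM},\qquad M=\frac{q_x^2}{2k_0}.\tag{21}$$

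On the axis at $\delta_R=0$, the ratio $\gamma_B/\gamma_0$ thus takes three different limiting values. It is $\varepsilon^2$ on the zero-momentum side, $\frac{208}{189}\varepsilon^2$ at the critical point, and $(\varepsilon\pm\alpha\sqrt{1-\varepsilon})^2$ for the two directions on the plane-wave side. Equation (20) interpolates between them.

*At oblique angles, $q_\perp\sim\lambda$.* This window includes $q_x=0$. Choose $\mathbf q=(q_x,0,q_\perp)$ and $\mathbf p_1=(\xi q_x+a,\,p_y,\,\xi q_\perp)$. Energy conservation requires $p_y=O(\lambda^2)$ but allows $a=O(\lambda)$, so the decay is no longer collinear. Introduce

$$w=\frac{\zeta a}{X},\qquad u=\frac{a^2}{X},\qquad Y=3q_x^2-2q_xw-u .$$

With $\xi_1=\xi$ and $\xi_2=1-\xi$, direct expansion gives

$$q_x^2-\sum_i\frac{p_{ix}^2}{\xi_i}=-X(w^2+4u),\qquad q_x^2-\sum_i\xi_ip_{ix}^2=XY,$$

$$q_x^4-\sum_i\frac{p_{ix}^4}{\xi_i}=X(3q_x^4-4q_x^3w-6q_x^2u-u^2).$$

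Expanding the square root of Eq. (17) around $c_\perp|p_z|$, and keeping the order $\lambda^3$ in Eq. (18), we find

$$\tilde\omega_0-\tilde\omega_1-\tilde\omega_2=\frac{1}{2c_0q_\perp}\left(\frac{X\mathcal Q}{4}-\frac{c_0^2p_y^2}{X}\right),\qquad |B|^2=\frac{c_0X(3q_\perp^2+\varepsilon Y)^2}{8n_0q_\perp},$$

$$\mathcal Q=3q_\perp^4+bq_\perp^2Y+\alpha^2(3q_x^4-4q_x^3w-6q_x^2u-u^2)-4c_0^2f(w^2+4u).\tag{22}$$

The expansion fails only for very soft products, with $p=O(\lambda^2)$. These lie at the ends $X\to0$, whose weight vanishes.

Integrating the delta function over $p_y$ gives $4q_\perp/\sqrt{\mathcal Q}$ where $\mathcal Q>0$. The map $(\xi,a)\mapsto(w,u)$ covers the half-plane $u>0$ twice, with

$$X=\frac{u}{w^2+4u},\qquad d\xi\,da=\frac{X\,dw\,du}{w^2+4u}.$$

Therefore, away from thresholds at which the integration domain opens,

$$\boxed{\ \gamma_B=\frac{c_0q_\perp}{16\pi^2n_0}\iint_{u>0,\ \mathcal Q>0}\frac{u^2\,(3q_\perp^2+\varepsilon Y)^2}{(w^2+4u)^3\sqrt{\mathcal Q}}\,dw\,du+o(\lambda^4).}\tag{23}$$

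This integral is finite, including at $f=0$:

- At the edge of the domain, $\mathcal Q$ is a concave quadratic with a simple zero, so the singularity is an integrable inverse square root.
- The domain is bounded for $f>0$. For $f=0$ it has $u\lesssim|w|^{1/2}$ at large $|w|$, and the $u$-integrated integrand falls at least as fast as $|w|^{-3}$.
- Near the origin the $w$ integral behaves as $u^{-1/2}$, or as $u^{-3/4}$ if the edge passes through the origin with $\partial_w\mathcal Q\ne0$. If $\mathcal Q$ and $\partial_w\mathcal Q$ both vanish there, then $\partial_u\mathcal Q=-4\alpha^2q_x^2-16c_0^2f<0$ and the domain is empty.

For $c_0^2f\gg q^2$ the domain shrinks to $a\simeq0$, and Eq. (23) reduces to Eq. (15). For $f=0$ it is homogeneous of degree four in $\mathbf q$. Thus **the divergent $q^5$ law is replaced by a finite $q^4$ law at the critical point.** Since $\mathcal Q$ is then linear in $w$, the domain is nonempty and the coefficient is positive at every oblique angle, except possibly where $2\alpha^2q_x^2+bq_\perp^2=0$.

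The divergence of Eq. (2) is strongest at $\theta=\pi/2$. There, at $f=0$, we use $\int dw\,u^2(w^2+4u)^{-3}=3\pi/(256\sqrt u)$ and rescale $u$ by $q^2$ to get

$$\gamma_B=\frac{27c_0q^4}{4096\pi n_0}\int_0^{u_+}\frac{(1-\varepsilon u/3)^2\,du}{\sqrt{u\,(3-bu-\alpha^2u^2)}},\tag{24}$$

where $u_+$ is the positive root of the quadratic. For $G_2=0$, the substitution $u=u_+\cos^2\psi$ yields

$$\gamma_B=\frac{27c_0q^4}{2048\pi n_0}\,\frac{K(\kappa)}{(b^2+12\alpha^2)^{1/4}},\qquad\kappa=\frac12\left(1-\frac{b}{\sqrt{b^2+12\alpha^2}}\right),\tag{25}$$

with $K(\kappa)=\int_0^{\pi/2}(1-\kappa\sin^2\psi)^{-1/2}d\psi$.

***Concluding discussions.—*** We have obtained the leading long-wavelength Beliaev rate for all stable uniform states of the Raman-coupled gas and across the transition between its two uniform phases. The earlier formula is the unpolarized, noncritical, $\mathcal C>0$ case of these results.

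Equation (15) also fixes the three-phonon Landau rate, at temperatures $T$ low enough that the thermal excitations are linear phonons. For absorption of a thermal phonon of momentum $\xi\mathbf q$, the factor $X$ in Eqs. (12) and (14) becomes $\xi(1+\xi)$. With $N$ the Bose function and $\omega=cq$,

$$\gamma_L=60\,\gamma_B\int_0^\infty\xi^2(1+\xi)^2\left[N(\xi\omega)-N(\omega+\xi\omega)\right]d\xi\ \xrightarrow{\ \omega\ll T\ }\ \left(\frac{2\pi T}{\omega}\right)^4\gamma_B .$$

This agrees with Ref. [13] at $s=0$ and shows that three-phonon Landau damping has the same one-way window. Bragg spectroscopy at $\pm\mathbf q$ [11] is a natural way to look for it.

Our results are golden-rule rates on the Bogoliubov spectrum. Higher orders in the gas parameter shift the critical point [13] and the curve $\mathcal C=0$. For $G_2=s=0$, the $\lambda^5$ term in Eq. (20) vanishes, and we have not computed the next one. The stripe phase is not treated here.

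---

**References**

[1] S. T. Beliaev, Sov. Phys. JETP **7**, 299 (1958).

[2] S. Giorgini, Phys. Rev. A **57**, 2949 (1998).

[3] N. Katz, J. Steinhauer, R. Ozeri, and N. Davidson, Phys. Rev. Lett. **89**, 220401 (2002).

[4] H. Kurkjian, Y. Castin, and A. Sinatra, Ann. Phys. (Berlin) **529**, 1600352 (2017), arXiv:1611.01954.

[5] M. E. Zhitomirsky and A. L. Chernyshev, Rev. Mod. Phys. **85**, 219 (2013).

[6] S. S. Natu and S. Das Sarma, Phys. Rev. A **88**, 031604(R) (2013).

[7] A. Recati and F. Piazza, Phys. Rev. B **99**, 064505 (2019), arXiv:1609.01954.

[8] Y.-J. Lin, K. Jiménez-García, and I. B. Spielman, Nature **471**, 83 (2011).

[9] Y. Li, L. P. Pitaevskii, and S. Stringari, Phys. Rev. Lett. **108**, 225301 (2012).

[10] G. I. Martone, Y. Li, L. P. Pitaevskii, and S. Stringari, Phys. Rev. A **86**, 063621 (2012).

[11] S.-C. Ji *et al.*, Phys. Rev. Lett. **114**, 105301 (2015).

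[12] R. Wu and Z. Liang, Phys. Rev. Lett. **121**, 180401 (2018), arXiv:1802.10295.

[13] L. Liang and P. Törmä, Phys. Rev. A **100**, 023619 (2019), arXiv:1903.08182.
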